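\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathfrak S}

\begin{document}

\title[Two spectra and sparse data]{Solving Barcilon's inverse problem by two spectra and sparse additional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much spectral data is needed to recover a higher-order differential operator. Barcilon recovered the operator $y^{(4)}-(py')'+qy$ from three spectra. We prove that two spectra determine both $p$ and $q$ if the coefficients are known in an arbitrarily small neighborhood of one endpoint. Without such information, two spectra and every $K$-th eigenvalue of three further spectra suffice, however large $K$ is. The number two is optimal. For every order $n\ge3$, we show that all the coefficients are determined by an arbitrarily small fraction of the eigenvalues together with the initial vectors of their eigenfunctions, supplemented by two complete spectra when the boundary conditions are split evenly between the endpoints. The coefficients may be complex-valued distributions, and the spectra need not be simple or separated.
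\end{abstract}

\maketitle

\section{Introduction}

We are concerned with inverse spectral problems for the differential expression
\begin{equation}\label{l}
l(y)=y^{(4)}-(py')'+qy,\qquad x\in(0,1),
\end{equation}
with $p\in W_2^{-1}(0,1)$, $q\in W_2^{-2}(0,1)$, and for its analogs of arbitrary order. The question is how many eigenvalues are needed to determine the coefficients.

For the Sturm--Liouville operator the answer is classical. Borg \cite{Borg} proved that two spectra determine the potential. Knowledge of the potential on a short subinterval saves only a correspondingly small fraction of the eigenvalues \cite{GS,Hor}.

For higher orders, the known sets of data grow with the number of coefficients. Leibenzon \cite{Leib} recovered an operator of order $n$ from $2n-2$ sequences under a separation condition. Yurko \cite{Yur} removed this condition by using the Weyl--Yurko matrix, and Bondarenko \cite{Bon21} extended the theory to distribution coefficients. The $2n-2$ sequences are essentially free parameters, and the corresponding problem is stable \cite{Bon24,Bon26}.

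Barcilon \cite{Bar1,Bar2} argued that a self-adjoint operator of order $2k$ requires $k+1$ spectra, and thus three spectra for \eqref{l}. Guan, Yang, and Bondarenko \cite{GYB} proved the three-spectra theorem for distribution coefficients under simplicity and separation conditions. They treated the orders three to five in \cite{GYB2}. Without additional conditions the three-spectra theorem is false \cite{BonC}. McLaughlin's version of the problem \cite{McL}, whose uniqueness was proved in \cite{BonM}, also uses three complete sequences. Two spectra have been shown to determine one unknown coefficient that is close to a constant \cite{GYB3,GWYB}.

In this paper, we show that far less data suffice. Two spectra determine both coefficients of \eqref{l} once these are known near $x=0$. The role of a third spectrum is therefore only to fix the coefficients near that point, and for this purpose it can be replaced by arbitrarily sparse sets of eigenvalues. So $2+\varepsilon$ spectra determine \eqref{l}, with no conditions on the eigenvalues, and we prove that $2-\varepsilon$ do not. For an operator of any order $n\ge3$, we obtain uniqueness from data amounting to $2+\varepsilon$ sequences, or only $\varepsilon$ sequences, depending on the boundary conditions.

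The proofs enlarge, step by step, the interval on which two operators coincide. Each step ends with Yurko's matrix of spectral mappings, which we use as Bennewitz \cite{Ben} did in his proof of Simon's local Borg--Marchenko theorem \cite{Sim}. As in \cite{GYB,BonM}, we exploit the fact that some Weyl functions are analytic near the spectrum of the given problem. The main new tool is the following observation, which resembles the selection of P\'olya peaks. A bounded analytic function in a sector is either exponentially small or almost constant on arbitrarily large discs. In the second case, a few samples in such a disc determine it. We combine this with a rule that transfers exponential smallness between the Weyl solutions.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:prelim} develops the tools, and Section~\ref{sec:proofs} proves the theorems. In Section~\ref{sec:beam}, we apply the results to the Euler--Bernoulli beam.

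\section{Main results}\label{sec:main}

Let $n\ge3$. Denote by $\mathfrak F_n$ the class of complex matrix functions $F=[f_{s,j}]_{s,j=1}^n$ with
$$
f_{s,s+1}=1,\qquad f_{s,j}=0\ \ (j>s+1),\qquad f_{s,j}\in L_1(0,1)\ \ (j\le s),\qquad \operatorname{tr}F=0 .
$$
Put $y^{[0]}=y$ and $y^{[s]}=(y^{[s-1]})'-\sum_{j=1}^s f_{s,j}y^{[j-1]}$, and consider the equation
\begin{equation}\label{eq}
y^{[n]}=\lambda y,\qquad x\in(0,1).
\end{equation}
This covers the expressions $y^{(n)}+\sum_{s\le n-2}p_sy^{(s)}$ with integrable coefficients and those with distribution coefficients regularized in \cite{MS}. For \eqref{l} one takes \cite{Vla,GYB}
\begin{equation}\label{F}
F=\begin{pmatrix}0&1&0&0\\-\tau_2&\tau_1&1&0\\ \tau_1\tau_2&2\tau_2-\tau_1^2&-\tau_1&1\\ \tau_2^2&-\tau_1\tau_2&-\tau_2&0\end{pmatrix},\qquad \tau_1'=p,\quad\tau_2''=q,\quad\tau_1,\tau_2\in L_2(0,1).
\end{equation}

Write $\vec y=\operatorname{col}(y^{[0]},\dots,y^{[n-1]})$, and let $C(x,\lambda)$ be the fundamental matrix of such vectors with $C(0,\lambda)=I$. A tilde marks the objects related to a second matrix $\tilde F\in\mathfrak F_n$. We write $F\sim\tilde F$ on $[0,a]$ if the matrix of spectral mappings
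$$
\mathcal P(x,\lambda)=\tilde C(x,\lambda)C(x,\lambda)^{-1}
$$
is unit lower-triangular and independent of $\lambda$ for all $x\in[0,a]$. Then
\begin{equation}\label{P}
\mathcal P'+\mathcal PF=\tilde F\mathcal P,\qquad\mathcal P(0)=I,
\end{equation}
so $F$ and $\tilde F$ generate the same differential expression on $[0,a]$. For the matrices \eqref{F}, the entries of \eqref{P} give
$$
\mathcal P_{32}=\tau_1-\tilde\tau_1,\quad\mathcal P_{31}=\tilde\tau_2-\tau_2,\quad\mathcal P_{31}'=\mathcal P_{41},\quad\mathcal P_{32}'=\mathcal P_{41}'=0 .
$$
Hence in this case $F\sim\tilde F$ means that $\tau_1=\tilde\tau_1$ and $\tau_2=\tilde\tau_2$.

Put $U_s(y)=y^{[s-1]}(0)$, and let $V_1,\dots,V_n$ be the forms $y^{[0]}(1),\dots,y^{[n-1]}(1)$ in any fixed order. Eigenvalues are counted with their multiplicities as zeros of the characteristic determinant and are numbered by nondecreasing modulus.

We begin with $n=4$. In Theorems~\ref{thm:1} and~\ref{thm:2}, we assume that $F$ and $\tilde F$ satisfy
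\begin{equation}\label{sym}
f_{s,j}=(-1)^{s+j+1}f_{5-j,5-s},
\end{equation}
as \eqref{F} does. We also assume that the orders of $V_3,V_4$ form one of the pairs $\{0,1\}$, $\{0,2\}$, $\{1,3\}$, $\{2,3\}$. Put $U_5=U_4+U_1$, and denote by $\Sp_{ij}$ the spectrum of \eqref{eq} with the conditions
$$
U_i(y)=U_j(y)=0,\qquad V_3(y)=V_4(y)=0 .
$$
Barcilon's spectra are $\Sp_{12}$, $\Sp_{13}$, $\Sp_{23}$, with the pair $\{0,2\}$ at $x=1$.

\begin{theorem}\label{thm:1}
Suppose that $\Sp_{12}=\tilde\Sp_{12}$, $\Sp_{13}=\tilde\Sp_{13}$, and $F\sim\tilde F$ on $[0,\varepsilon]$ for some $\varepsilon>0$. Then $F\sim\tilde F$ on $[0,1]$. Thus, two spectra determine both $p$ and $q$ if $\tau_1$ and $\tau_2$ are known near $x=0$.
\end{theorem}

Some information beyond the two spectra is needed, since the remaining spectral data of Leibenzon can be varied independently of them \cite{Bon24}. This information can be a very thin set of eigenvalues.

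\begin{theorem}\label{thm:2}
Let $K\in\mathbb N$. Suppose that $\Sp_{12}=\tilde\Sp_{12}$ and $\Sp_{13}=\tilde\Sp_{13}$. Suppose also that, for $j=3,4,5$, every $K$-th eigenvalue of $\Sp_{2j}$, from some index on, belongs to $\tilde\Sp_{2j}$. Then $F\sim\tilde F$ on $[0,1]$.
\end{theorem}

These data amount to $2+3/K$ spectra. The next theorem shows that the number two cannot be lowered in either result.

\begin{theorem}\label{thm:3}
Let $p=q=0$, with the conditions $y(1)=y''(1)=0$. In each of the spectra $\Sp_{12}$, $\Sp_{13}$, $\Sp_{23}$, $\Sp_{24}$, $\Sp_{25}$, select the eigenvalues whose indices lie in some residue classes modulo $K$. Suppose that the total number $\nu$ of classes is less than $2K$. Then there is a nonzero complex $\tilde q\in L_2(0,1)$, vanishing near $x=0$, such that all the selected numbers are eigenvalues of the respective problems for $y^{(4)}+\tilde qy$.
\end{theorem}

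Now let $n\ge3$ and $F,\tilde F\in\mathfrak F_n$ be arbitrary, and fix $k$ with $1\le k\le n/2$. For $j=\overline{1,k+1}$, denote by $\mathcal L_j$ the problem for \eqref{eq} with the conditions
$$
U_s(y)=0,\quad s\in\{1,\dots,k+1\}\setminus\{j\},\qquad V_s(y)=0,\quad s=\overline{k+1,n}.
$$
For $n=4$ and $k=2$, these problems have the spectra $\Sp_{23}$, $\Sp_{13}$, $\Sp_{12}$. We call an eigenvalue of $\mathcal L_j$ \emph{shared} if it is also an eigenvalue of $\tilde{\mathcal L}_j$ and the two problems have eigenfunctions for it with the same initial vector $\vec y(0)$. This prescribes $n-k$ numbers per eigenvalue.

\begin{theorem}\label{thm:4}
Let $K\in\mathbb N$. Suppose that, for $j=\overline{1,k+1}$, the $l$-th eigenvalue of $\mathcal L_j$ is shared for all large $l\equiv0,1\pmod K$. If $n=2k$, suppose in addition that $\mathcal L_j$ and $\tilde{\mathcal L}_j$ have the same spectrum for two values of $j$. Then $F\sim\tilde F$ on $[0,1]$.
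\end{theorem}

For example, take $k=1$. Then an arbitrarily small fraction of the eigenvalues of two problems, with the initial vectors, determines all $n-1$ coefficients. This is false for $n=2$, where the initial vectors carry no information. For general $n$, we do not know whether the initial vectors can be replaced by sparse sets of further eigenvalues, as in Theorem~\ref{thm:2}.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda=\rho^n$ and $\mathcal R=\{\omega:\omega^n=1\}$. We describe a vector $\vec y$ by its \emph{$\rho$-coordinates} $(\xi_\omega)_{\omega\in\mathcal R}$, defined by
$$
y^{[s]}=\sum_{\omega\in\mathcal R}(\rho\omega)^s\xi_\omega,\qquad s=\overline{0,n-1}.
$$
All norms and distances refer to these coordinates. Denote by $e_\omega$ the coordinate vectors and put $\Omega=\operatorname{diag}(\omega)$. For $I\subset\mathcal R$, put $\C^I=\operatorname{span}\{e_\omega:\omega\in I\}$ and $\sigma_I=\sum_{\omega\in I}\omega$. An \emph{arc} is a set of consecutive roots.

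Let $I_m(\rho)$ be the arc of the $m$ roots with the least $\Re(\rho\omega)$. It is well defined off the rays $(-1)^{n-m}\rho^n>0$, which we call the \emph{$m$-rays}. Denote by $d_m(\rho)$ the distance from $\rho$ to their union. The $m$-rays and the $(m+1)$-rays alternate at angles $\pi/n$. All other rays from the origin are called \emph{ordinary}.

Each $m$-ray bisects an open sector $\Sigma$ bounded by two $(m+1)$-rays. In $\Sigma$ we have $I_{m+1}=I_{m-1}\cup\{\alpha,\beta\}$ with fixed roots $\alpha,\beta$. The arc $I_m$ contains $\alpha$ on one side of the $m$-ray and $\beta$ on the other, and $\rho(\alpha-\beta)$ is imaginary on the ray. We keep the notation $\Sigma,\alpha,\beta$ throughout.

In $\rho$-coordinates, \eqref{eq} becomes $\xi'=(\rho\Omega+A(x)+A_1(x,\rho))\xi$. Here $A\in L_1$, $\|A_1\|_{L_1}=O(1/\rho)$, and the diagonal entries of $A$ equal $n^{-1}\operatorname{tr}F=0$. The Birkhoff-type theorem of Savchuk and Shkalikov therefore gives the following.

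\begin{proposition}[\cite{SS}]\label{prop:B}
For large $|\rho|$, the transition matrix from $x_0$ to $x$ in $\rho$-coordinates has the form $Y(x,\rho)e^{\rho(x-x_0)\Omega}Y(x_0,\rho)^{-1}$. Here $Y(x,\rho)\to I$ as $|\rho|\to\infty$, uniformly in $x$ and $\arg\rho$.
\end{proposition}

Let $N\subset\{0,\dots,n-1\}$ have $m$ elements, and consider the solutions with $y^{[s]}(x_0)=0$ for $s\notin N$. By the Cauchy--Binet formula, the Pl\"ucker coordinates of this space at the point $x$ are, up to a common power of $\rho$,
\begin{equation}\label{Pl}
Z_I=c_Ie^{\rho(x-x_0)\sigma_I}+o\Bigl(\max_{|I'|=m}\bigl|e^{\rho(x-x_0)\sigma_{I'}}\bigr|\Bigr),\qquad c_I=\det[\omega^{-s}]_{\omega\in I,\,s\in N}.
\end{equation}
If $I$ is an arc, then $c_I$ is a nonzero multiple of a Vandermonde determinant, so $c_I\ne0$.

Let $S_r$ be the solutions with $V_s(S_r)=\delta_{s,r}$. Each problem of Section~\ref{sec:main} has the characteristic function $\Delta=\det[U_s(S_r)]$, where $r\le k$ and $s$ runs over the $k$ conditions at $x=0$. It is entire of order at most $1/n$. It has asymptotics of the form \eqref{Pl} with $x-x_0=-1$, whose coefficients do not depend on $F$ and are nonzero for arcs. Hadamard's and Rouch\'e's theorems give two standard consequences.

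\begin{itemize}
\item[(A)] The spectrum determines $\Delta$.
\item[(B)] Large eigenvalues are simple. For any $k$-ray, they can be written as $\rho_l^n$ with $\rho_l$ in a half-strip around this ray and $(\alpha-\beta)(\rho_{l+1}-\rho_l)\to\pm2\pi i$.
\end{itemize}

We call a function \emph{small} on a ray if it is $O(e^{-\varepsilon|\rho|})$ there for some $\varepsilon>0$. Let a function be analytic and bounded near infinity in every closed subsector of $\Sigma$. If it is small on the bisector, then by the Phragm\'en--Lindel\"of theorem it is small on every ray in $\Sigma$. The next lemma describes the opposite case. We will apply it with $\gamma=\pi/(2n)$, after rotating the bisector to the positive axis.

\begin{lemma}\label{lem:slow}
Let $0<\gamma<\pi/4$ and $D=\{z:|\arg z|\le\gamma,\ \Re z\ge R\}$. Let $W$ be a bounded analytic vector function on $D$ that is not small on the real axis. Then there are $t_j\to+\infty$ and a vector $w\ne0$ with the following properties.

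{\rm(i)} $W(t_j+\zeta)/|W(t_j)|\to w$ locally uniformly in $\zeta\in\C$.

{\rm(ii)} Let $g$ be analytic in $D\cap\{\Im z\ge H\}$, satisfy $|g|\le C|W|$ there, and be small on the ray $\arg z=\gamma$. Then
$$
\lim_{y\to+\infty}\limsup_{j\to\infty}\frac{|g(t_j+iy)|}{|W(t_j)|}=0 .
$$
The symmetric statement holds in the lower half of $D$.
\end{lemma}

\begin{proof}
Assume that $|W|\le1$, and let $\delta>0$ be small. The function $e^{\delta t}|W(t)|$ is unbounded. Hence there is $\eta>0$ such that $\varphi(z)=e^{\delta z-\eta z^2}$ satisfies
$$
M:=\max_{t\ge R}|\varphi(t)W(t)|\ge e^{1/\delta}.
$$
Let the maximum be attained at $t=t(\delta)$. Then $\delta t-\eta t^2\ge1/\delta$, so $t\ge\delta^{-2}$ and $\eta t\le\delta$. Consequently, $\varphi(t+\zeta)/\varphi(t)\to1$ locally uniformly in $\zeta$ as $\delta\to0$.

Put $\mu=\delta\cot\gamma$. We have $|\varphi|\le e^{\mu|\Im z|}$ on the rays $\arg z=\pm\gamma$, and $|\varphi|\le M$ on the segment $\Re z=R$ of $D$. Since $\gamma<\pi/4$, the function $\varphi$ decays in $D$ faster than any exponential. The maximum principle for $e^{\pm i\mu z}\varphi W$ in the two halves of $D$ gives
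$$
|\varphi(z)W(z)|\le Me^{\mu|\Im z|},\qquad z\in D .
$$
Thus, along a sequence $\delta_j\to0$, the functions $(\varphi W)(t+\zeta)/M$ converge to an entire function that is bounded by $1$ and has norm $1$ at $\zeta=0$. By Liouville's theorem it is constant. This proves (i).

For (ii), let $|g|\le C_1e^{-2\varepsilon\Im z}$ on the ray $\arg z=\gamma$, and let $\mu\le\varepsilon$. Then $|e^{-i\varepsilon z}\varphi g|\le C_2M$ on the whole boundary of $D\cap\{\Im z\ge H\}$, with $C_2$ independent of $\delta$. Hence $|\varphi g|\le C_2Me^{-\varepsilon\Im z}$ inside, and (ii) follows.
\end{proof}

We now turn to families of subspaces. A \emph{regular flag} is a family $\Pi_1(\rho)\subset\dots\subset\Pi_{n-1}(\rho)$ such that $\Pi_m$ is defined and analytic for large $d_m(\rho)$ and
$$
\operatorname{dist}\bigl(\Pi_m(\rho),\C^{I_m(\rho)}\bigr)\to0\quad\text{as }d_m(\rho)\to\infty .
$$
An \emph{opposite flag} $\Lambda_1\supset\dots\supset\Lambda_{n-1}$ is defined in the same way, with $\mathcal R\setminus I_m$ in place of $I_m$. The coordinate spaces $\C^{\mathcal R\setminus I_m}$ are an example. Put $\Pi_n=\Lambda_0=\C^n$.

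By \eqref{Pl}, for $a<1$ the spaces
\begin{equation}\label{Pi}
\Pi_m=\{\vec y(a):\ y\text{ solves \eqref{eq}},\ V_s(y)=0,\ s=\overline{m+1,n}\}
\end{equation}
form a regular flag. Likewise, let $a>0$ and put the forms $U_1,\dots,U_n$ in any order. Then the vectors $\vec y(a)$ of the solutions annihilated by the first $m$ forms make up the member $\Lambda_m$ of an opposite flag.

Let $\Pi$ and $\tilde\Pi$ be regular flags, and let $\Lambda$ be an opposite flag. We write $\Pi_m\approx\tilde\Pi_m$ if the distance between these spaces is small on every ordinary ray. Far from the $m$-rays and the $(m+1)$-rays, $\ell_m=\Pi_m\cap\Lambda_{m-1}$ is a line close to $\C^{I_m\setminus I_{m-1}}$. For $m\le r<n$, consider the property
\begin{center}
$\mathcal G(m,r)$: \ the distance from a unit vector of $\ell_m$ to $\tilde\Pi_r$\\ is small on every ordinary ray.
\end{center}
Clearly, $\mathcal G(m,r)$ implies $\mathcal G(m,r+1)$. Moreover, $\Pi_r\approx\tilde\Pi_r$ if and only if $\mathcal G(m,r)$ holds for all $m\le r$.

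Suppose that $m<r<n$ and $r-m$ is odd, and fix an $m$-ray. Near infinity in closed subsectors of $\Sigma$, the plane $E=\Pi_{m+1}\cap\Lambda_{m-1}$ is analytic and tends to $\C^{\{\alpha,\beta\}}$. It therefore has an analytic basis $v_\alpha\to e_\alpha$, $v_\beta\to e_\beta$. The projection $\tilde Q_r$ onto $\C^{\mathcal R\setminus I_r}$ along $\tilde\Pi_r$ is also analytic and bounded there. Put
\begin{equation}\label{W}
W=(W_\alpha,W_\beta)=(\tilde Q_rv_\alpha,\tilde Q_rv_\beta).
\end{equation}

\begin{lemma}\label{lem:rule}
Let $m<r<n$ and let $r-m$ be odd. Then each of the properties $\mathcal G(m,r)$ and $\mathcal G(m+1,r)$ is equivalent to $W$ being small on every $m$-ray.
\end{lemma}

\begin{proof}
If $W$ is small on an $m$-ray, then it is small on all rays in $\Sigma$. The lines $\ell_m$ and $\ell_{m+1}$ lie in $E$, and the sectors $\Sigma$ contain all ordinary rays. So both properties follow.

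Conversely, assume one of the properties, and let $\ell$ be the corresponding line. Away from the $m$-ray, $\ell$ is spanned by $v_\alpha+\kappa_+v_\beta$ on one side and by $v_\beta+\kappa_-v_\alpha$ on the other. The functions $\kappa_\pm$ are analytic for $|\Im z|\ge H$ and tend to zero as $|\Im z|\to\infty$ in $D$. Thus $W_\alpha+\kappa_+W_\beta$ and $W_\beta+\kappa_-W_\alpha$ satisfy the hypotheses of Lemma~\ref{lem:slow}(ii) in the respective halves of $D$. If $W$ were not small, then (i) and (ii) would give $w_\alpha=w_\beta=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prop}
Suppose that for some $m\in\{1,\dots,n-1\}$ one of the following holds:

{\rm(a)} $\Pi_m\approx\tilde\Pi_m$;

{\rm(b)} $2m\le n+1$, and $\mathcal G(m,m)$ holds for some opposite flag.

\noindent Then $\Pi_r\approx\tilde\Pi_r$ for all $r$.
\end{lemma}

\begin{proof}
In case (a), take the coordinate opposite flag. In both cases $\mathcal G(m,m)$ holds. By Lemma~\ref{lem:rule},
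\begin{equation}\label{up}
\mathcal G(j,j)\ \Rightarrow\ \mathcal G(j,j+1)\ \Rightarrow\ \mathcal G(j+1,j+1),\qquad j\le n-2 .
\end{equation}
Hence $\mathcal G(j,n-1)$ holds for $j\ge m$. In case (a), it also holds for $j<m$. In case (b), Lemma~\ref{lem:rule} gives successively
$$
\mathcal G(m,m),\quad\mathcal G(m-1,m),\quad\mathcal G(m-1,m+1),\quad\mathcal G(m-2,m+1),\quad\dots,\quad\mathcal G(1,2m-2),
$$
and $2m-2\le n-1$. So in both cases $\Pi_{n-1}\approx\tilde\Pi_{n-1}$.

The annihilators $\Pi^\star_j(\rho)=\Pi_{n-j}(-\rho)^\perp$ with respect to the standard bilinear form are again a regular flag, and $\Pi_1^\star\approx\tilde\Pi_1^\star$. Applying \eqref{up} to the flags $\Pi^\star$ and $\tilde\Pi^\star$, we get $\mathcal G(j,j)$ for all $j$. Therefore $\Pi_j^\star\approx\tilde\Pi_j^\star$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $0\le a<1$ and $F=\tilde F$ on $[0,a]$. If the flags \eqref{Pi} satisfy $\Pi_m\approx\tilde\Pi_m$ for all $m$, then $F\sim\tilde F$ on $[0,a+\delta]$ for some $\delta>0$.
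\end{lemma}

\begin{proof}
Fix an ordinary ray and number the roots by increasing $\Re(\rho\omega)$. The space $\Pi_m$ is the image of the corresponding space at $x=1$ under $Y(a,\rho)e^{-\rho(1-a)\Omega}Y(1,\rho)^{-1}$. Since $c_{I_m}\ne0$, the distance from $\Pi_m$ to $Y(a,\rho)\C^{I_m}$ is small. The same holds for $\tilde F$. Hence the entries of
$$
G=\tilde Y(a,\rho)^{-1}Y(a,\rho)=I+o(1)
$$
below the diagonal are small. In $\rho$-coordinates, $\mathcal P(x,\lambda)$ equals
$$
\tilde Y(x,\rho)\,e^{\rho(x-a)\Omega}Ge^{-\rho(x-a)\Omega}\,Y(x,\rho)^{-1}.
$$
For $a\le x\le a+\delta$ with $\delta$ small enough, this matrix tends to $I$ along the ray. In the original coordinates, this means that $\mathcal P_{s,j}=\rho^{s-j}(\delta_{s,j}+o(1))$. Thus the entries are $o(\lambda)$ on a ray. They are entire of order at most $1/n<1/2$, so they are constant by the Phragm\'en--Lindel\"of theorem. The same asymptotics show that $\mathcal P$ is unit lower-triangular.
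\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

Theorems~\ref{thm:1}, \ref{thm:2}, and~\ref{thm:4} are proved by a common scheme. By continuity, there is a largest $a\in[0,1]$ such that $F\sim\tilde F$ on $[0,a]$. Suppose that $a<1$. Extend $\mathcal P(x)$ linearly to $[a,1]$ so that $\mathcal P(1)=I$, and replace $F$ by $(\mathcal P'+\mathcal PF)\mathcal P^{-1}\in\mathfrak F_n$. This multiplies all the vectors $\vec y(x)$ by $\mathcal P(x)$. So it changes neither the boundary values of the solutions nor the number $a$, and it makes $F=\tilde F$ on $[0,a]$. It then suffices to verify hypothesis (a) or (b) of Lemma~\ref{lem:prop} for the flags \eqref{Pi}, because Lemma~\ref{lem:loc} will contradict the choice of $a$.

For $n=4$, denote by $\Delta_{ij}$ the characteristic function of $\Sp_{ij}$. We will use the Lagrange bracket
$$
\langle u,y\rangle=uy^{[3]}-u^{[1]}y^{[2]}+u^{[2]}y^{[1]}-u^{[3]}y .
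$$
By \eqref{sym}, it is independent of $x$ for two solutions with the same $\lambda$. It vanishes if both solutions satisfy $V_3=V_4=0$. After the above replacement of $F$, these two facts remain valid on $[0,a]$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Here $a>0$. Put $\phi=U_1(S_1)S_2-U_1(S_2)S_1$. This solution satisfies the conditions at $x=1$, and
$$
\phi(0)=0,\qquad\phi^{[1]}(0)=\Delta_{12},\qquad\phi^{[2]}(0)=\Delta_{13}.
$$
By (A), $\tilde\phi$ has the same three values. Hence $\langle\tilde\phi,\phi\rangle=0$ at $x=0$, and so also at $x=a$.

In $\rho$-coordinates, the bracket is $\rho^3B$. Here $B$ is a constant skew-symmetric form, and $B(e_\omega,e_{\omega'})\ne0$ if and only if $\omega'=-\omega$. Fix a $1$-ray. In its sector we have $I_2=\{\alpha,\beta\}$ and $\mathcal R\setminus I_2=\{-\alpha,-\beta\}$. The plane $\Pi_2$ has an analytic basis $v_\alpha,v_\beta$ with $v_\omega-e_\omega\in\C^{\{-\alpha,-\beta\}}$ tending to zero. Define $\tilde v_\omega$ in the same way, and put
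$$
W_{\omega\omega'}=B(\tilde v_\omega,v_{\omega'})=B(\tilde v_\omega-v_\omega,e_{\omega'}),\qquad\omega,\omega'\in\{\alpha,\beta\}.
$$
The second equality holds because $B$ vanishes on $\Pi_2$ and on $\C^{\{-\alpha,-\beta\}}$. It shows that $|W|$ is comparable to $\operatorname{dist}(\Pi_2,\tilde\Pi_2)$. The relations $B(v_\alpha,v_\beta)=B(\tilde v_\alpha,\tilde v_\beta)=0$ give $W_{\alpha\beta}=W_{\beta\alpha}$.

By Proposition~\ref{prop:B}, a solution with the $\rho$-coordinates $\xi$ at $x=a$ has
$$
y(0)=\sum_\omega\xi_\omega e^{-\rho a\omega}+o\bigl(|\xi|\max_\omega|e^{-\rho a\omega}|\bigr).
$$
Consider any half-strip around the $1$-ray. For large $|\rho|$ we have $\Delta_{12}\ne0$ there, so $\vec\phi(a)$ is a nonzero multiple of $v_\alpha+\kappa v_\beta$, where
$$
\kappa=-e^{\rho a(\beta-\alpha)}(1+o(1)).
$$
The same holds for $\tilde\phi$, with a coefficient $\tilde\kappa$. Thus
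$$
W_{\alpha\alpha}+(\kappa+\tilde\kappa)W_{\alpha\beta}+\kappa\tilde\kappa W_{\beta\beta}=0 .
$$

Suppose that $W$ is not small on the ray. Apply Lemma~\ref{lem:slow}, and pass to a subsequence along which $e^{\rho a(\beta-\alpha)}$ converges at the points $t_j$. As $\zeta$ runs over $\mathbb R$, the limit of $\kappa$ at $t_j+\zeta$ runs over the unit circle, because $a>0$. Hence $w_{\alpha\alpha}+2\kappa w_{\alpha\beta}+\kappa^2w_{\beta\beta}=0$ for all $|\kappa|=1$. So $w=0$, a contradiction. Therefore $\Pi_2\approx\tilde\Pi_2$, which is hypothesis (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Theorem~\ref{thm:1}, we only need to exclude $a=0$. The $1$-rays are the rays $\lambda<0$, so $\Pi_1$ is analytic near infinity in closed subsectors of $|\arg\rho|<\pi/4$. It is spanned by a vector $\vec y(0)=(1,m_1,m_2,m_3)$ with $m_s=(-\rho)^s(1+o(1))$.

The functions $\Delta_{ij}$, $i<j\le4$, are the Pl\"ucker coordinates of $\Pi_2$ in the original basis. The inclusion $\Pi_1\subset\Pi_2$ gives
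$$
\Delta_{23}=m_1\Delta_{13}-m_2\Delta_{12},\qquad\Delta_{24}=m_1\Delta_{14}-m_3\Delta_{12}.
$$
The vanishing of the bracket gives $\Delta_{14}=\Delta_{23}$, and $\Delta_{25}=\Delta_{24}-\Delta_{12}$ by definition.

At a large zero of $\Delta_{2j}$, $j=3,4,5$, we have $\Delta_{12}\ne0$. Otherwise these identities would give $\Delta_{13}=\Delta_{14}=0$, so all vectors of $\Pi_2$ would have zero first entry, contrary to $\Pi_1\subset\Pi_2$. Hence $\Delta_{13}/\Delta_{12}=g_j$ at such a zero, where
$$
g_3=\frac{m_2}{m_1},\qquad g_4=\frac{m_1m_2+m_3}{m_1^2},\qquad g_5=\frac{m_1m_2+m_3+1}{m_1^2}.
$$
By (A), the ratio $\Delta_{13}/\Delta_{12}$ is the same for $F$ and $\tilde F$. So the bounded analytic function $(g_j-\tilde g_j)/\rho$ vanishes at the large given eigenvalues of $\Sp_{2j}$.

By (B), these points lie in a half-strip around the ray $\rho>0$ and have bounded gaps. This is incompatible with Lemma~\ref{lem:slow}(i), so $g_j-\tilde g_j$ is small on every ray of the sector. Since $m_1^{-2}=g_5-g_4$ and $m_1/\tilde m_1\to1$, the difference $m_1-\tilde m_1$ is small. Then so are $m_2-\tilde m_2$ and $m_3-\tilde m_3$. The sector covers all $\lambda\notin(-\infty,0]$, and hence $\Pi_1\approx\tilde\Pi_1$. This is hypothesis (a).
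\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Put $t=1-x$ and choose $\nu/(2K)<b'<b<1$. Let $X$ be the space of $q\in L_2(0,1)$ that vanish for $t>b$ and have $\int q\,dx=0$. We take $\tau_1=0$ and $\tau_2=0$ near $x=0$, so the boundary conditions do not depend on $q$. Replace $U_4$ by $U_4+hU_1$. Then $h=0$ gives $\Sp_{24}$, and $h=1$ gives $\Sp_{25}$. The other three problems do not involve $h$.

\textbf{Step 1.} For $q=0$, the solutions satisfying the conditions at $x=1$ are spanned by $\sin\rho t$ and $\sinh\rho t$. Up to a shift of the index, $\rho_l=\pi(l+\theta_{ij})+O(e^{-l})$, where $\theta_{13}=0$, $\theta_{12}=\frac14$, $\theta_{24}=\frac12$, $\theta_{23}=\frac34$. The root $\rho_l(h)$ solves
$$
2\cos\rho=h\rho^{-3}(\cos\rho-\sin\rho)+O(e^{-l}).
$$
Hence $\rho_l'(0)=c_0l^{-3}(1+O(1/l))$ with $c_0\ne0$.

In $\rho$-coordinates, $q$ and $h$ enter with the factor $\rho^{-3}$. By Gronwall's inequality and Rouch\'e's theorem, there is $c>0$ such that, for large $l$, the eigenvalue $\lambda_l(q,h)$ is simple, analytic, and equal to $\lambda_l(0,0)+O(l^3)$ in the region $\|q\|\le cl^3$, $|h|\le cl^3$. For $\|q\|\le1$, Cauchy's estimates therefore give
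$$
\lambda_l(q,h)-\lambda_l(0,h)=\frac{\int qyu\,dx}{\int yu\,dx}+O(l^{-3}),
$$
where $y$ and $u$ are the eigenfunctions of the problem with $q=0$ and of its transpose. Both can be normalized as $\sin\rho_l(h)t+O(e^{-lx})$. So, for $q\in X$ with $\|q\|\le1$ and uniformly in $|h|\le cl^3$,
\begin{equation}\label{var1}
D_l(q,h):=\lambda_l(q,h)-\lambda_l(0,h)=-\int q\cos(2\rho_l(h)t)\,dx+O(1/l).
\end{equation}
Cauchy's estimate in $h$ then gives
\begin{equation}\label{var2}
l^3\bigl(D_l(q,1)-D_l(q,0)\bigr)=2c_0\int q\,t\sin(2\rho_l(0)t)\,dx+O(1/l).
\end{equation}

Let $\Psi(q)$ be the sequence of the differences \eqref{var1} for all large selected eigenvalues. If an index is selected in both $\Sp_{24}$ and $\Sp_{25}$, use \eqref{var2} in place of $D_l(q,1)$. Append the values of the characteristic functions at the finitely many remaining selected eigenvalues. Then $\Psi$ is an analytic map from the unit ball of $X$ to $\ell_2$, and $\Psi(0)=0$. We need a nontrivial zero of $\Psi$.

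Up to a compact operator and constant factors, $d\Psi(0)$ is the operator $A$ that integrates $q$ against $\nu$ sequences of functions. These are $\cos2\pi(Kj+\theta)t$, $j\ge j_0$, for finitely many $\theta$ that are distinct modulo $K$, and $t\sin2\pi(Kj+\theta)t$, $j\ge j_0$, for some of these $\theta$.

\textbf{Step 2.} A combination of these functions with a coefficient sequence $\mathbf c$ has the form $f(t)+f(-t)$, where
$$
f(t)=\sum_\theta e^{2\pi i\theta t}\bigl(P_\theta(t)+tQ_\theta(t)\bigr).
$$
Here $P_\theta$ and $Q_\theta$ are $\nu$ functions in all. They have period $1/K$ and only positive frequencies. The values $f(t+s/K)$, $s=\overline{0,\nu-1}$, determine them through an invertible confluent Vandermonde matrix. Hence
$$
\|\mathbf c\|^2\le C\int_{|t|<\nu/(2K)}|f|^2\,dt .
$$
Take a smooth cutoff $\chi\ge0$ that equals $1$ on this interval and is supported in $(-b',b')$. The form $\int\chi(t)f(t)\overline{f(-t)}\,dt$ has matrix entries $O((j+j')^{-2})$, so it is compact. Thus $\|f(t)+f(-t)\|_{L_2(0,b')}$ bounds $\|\mathbf c\|$ up to a compact term.

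By duality, $A$ already maps the functions of $X$ supported in $t\le b'$ onto a closed subspace of finite codimension. Since $b'<b$, the kernel of $A$ on $X$ is infinite-dimensional. Compact perturbations preserve these properties. So $d\Psi(0)$ has a closed range of finite codimension and an infinite-dimensional kernel. The implicit function theorem reduces the equation $\Psi=0$ near $0$ to finitely many analytic equations on this kernel. Their solution $0$ cannot be isolated, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Note that $k+1\le n-1$. Let $y$ be an eigenfunction for a shared eigenvalue. Since $F=\tilde F$ on $[0,a]$, we have $\vec y(a)\in\Pi_k\cap\tilde\Pi_k$. Denote by $\xi$ this vector divided by its norm. Then
\begin{equation}\label{sh}
\tilde Q_{k+1}\xi=0 .
\end{equation}
Fix a $k$-ray, and let $J=I_{k+1}$ in its sector. By (B), the shared eigenvalues of each problem give a sequence in a half-strip around this ray. The sequence consists of pairs $\rho_l,\rho_{l+1}$ with bounded gaps between the pairs.

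\textbf{Step 1.} Let $a=0$. Write $\Pi_{k+1}$ as a graph over $\C^J$, and let $W$ be the restriction of $\tilde Q_{k+1}$ to $\Pi_{k+1}$ in this parametrization. Suppose that $W$ is not small on the ray, and apply Lemma~\ref{lem:slow}.

For each problem $\mathcal L_j$, choose shared eigenvalues at a bounded distance from the points given by the lemma. Along a subsequence, their vectors $\xi$ converge to a unit vector $\xi^{(j)}\in\C^J$. By \eqref{sh}, we have $w\xi^{(j)}=0$. The conditions at $x=0$ give
$$
\sum_{\omega\in J}\omega^{s-1}\xi^{(j)}_\omega=0,\qquad s\in\{1,\dots,k+1\}\setminus\{j\}.
$$
So $\xi^{(1)},\dots,\xi^{(k+1)}$ are nonzero multiples of the columns of an inverse Vandermonde matrix, and they span $\C^J$. Hence $w=0$, a contradiction. Therefore $\Pi_{k+1}\approx\tilde\Pi_{k+1}$, which is hypothesis (a).

\textbf{Step 2.} Let $a>0$. Choose one problem $\mathcal L_j$. If $n=2k$, let $\mathcal L_j$ and $\mathcal L_{j'}$ be the two problems whose spectra are given. Order the forms $U_s$ so that those of $\mathcal L_j$ come first and $U_j$ comes next. If $n=2k$, put $U_{j'}$ in the $k$-th place. Let $\Lambda$ be the resulting opposite flag at $x=a$, which is the same for $F$ and $\tilde F$.

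Define $W$ by \eqref{W} with $m=k$ and $r=k+1$. For a shared eigenvalue of $\mathcal L_j$, we have $\xi\in\Pi_k\cap\Lambda_k\subset E$. So $\xi$ is a combination of $v_\alpha$ and $v_\beta$. Since $\xi\in\Pi_k$, the Pl\"ucker coordinates of $\Pi_k$ satisfy $\sum_{\omega\in J}\pm\xi_\omega Z_{J\setminus\{\omega\}}=0$. In the half-strip, the dominant coordinates in \eqref{Pl} are those of the arcs $J\setminus\{\alpha\}$ and $J\setminus\{\beta\}$. Hence $\xi$ is proportional to $v_\alpha+\kappa_lv_\beta$, where
$$
\kappa_l=c\,e^{\rho_l(1-a)(\alpha-\beta)}(1+o(1)),\qquad c\ne0 .
$$
The numbers $|\kappa_l|$ are bounded above and away from zero. By (B),
$$
\kappa_{l+1}/\kappa_l\to e^{\pm2\pi i(1-a)}\ne1,
$$
because $0<a<1$. By \eqref{sh}, we have $W_\alpha+\kappa_lW_\beta=0$ at $\rho_l$.

If $W$ were not small, then Lemma~\ref{lem:slow}(i), applied at pairs $\rho_l,\rho_{l+1}$, would give two independent linear relations for $w_\alpha$ and $w_\beta$. So $W$ is small, and Lemma~\ref{lem:rule} yields $\mathcal G(k,k+1)$ and $\mathcal G(k+1,k+1)$. If $2k<n$, this is hypothesis (b) with $m=k+1$.

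\textbf{Step 3.} Let $a>0$ and $n=2k$. By Cramer's rule, there is a solution $\phi$ that satisfies the conditions at $x=1$ and the $k-1$ common conditions of $\mathcal L_j$ and $\mathcal L_{j'}$ at $x=0$, and for which $U_{j'}(\phi)$ and $U_j(\phi)$ are, up to fixed signs, the characteristic functions of these two problems. On ordinary rays, $\vec\phi(a)$ spans $\ell_k$ for large $|\rho|$.

By (A), the first $k+1$ forms take the same values on $\phi$ and $\tilde\phi$. So the difference of their vectors at $x=a$ lies in $\Lambda_{k+1}$. Its distance from $\tilde\Pi_{k+1}$ equals that of $\vec\phi(a)$, which is small relative to $|\vec\phi(a)|$ by $\mathcal G(k,k+1)$. The spaces $\Lambda_{k+1}$ and $\tilde\Pi_{k+1}$ tend to complementary coordinate spaces. Hence the difference itself is small relative to $|\vec\phi(a)|$. Since the vector of $\tilde\phi$ lies in $\tilde\Pi_k$, we obtain $\mathcal G(k,k)$. This is hypothesis (b) with $m=k$.
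\end{proof}

\section{Euler--Bernoulli beams}\label{sec:beam}

Consider the beam equation
\begin{equation}\label{beam}
(E(x)u'')''=\lambda m(x)u,\qquad x\in(0,L),
\end{equation}
where $E$ and $m$ are positive and absolutely continuous on $[0,L]$. Fix a clamped, hinged, sliding, or free condition at $x=L$. The classical reconstruction of a beam uses three spectra \cite{Bar3,Gla}. Two are enough for a beam that is known near one end.

\begin{corollary}
Suppose that two beams coincide in a neighborhood of $x=0$. Suppose also that they have the same spectrum when the end $x=0$ is clamped, and the same spectrum when it is hinged. Then $L=\tilde L$, $E=\tilde E$, and $m=\tilde m$.
\end{corollary}

\begin{proof}
Put $v=(m/E)^{1/4}$, $t=\int_0^xv\,dx$, and
$$
g_0=(Ev^3)^{1/2},\qquad g_1=g_0/v,\qquad g_2=1/g_1,\qquad g_3=1/g_0 .
$$
In the variable $t$, the vector $\vec y=(g_0u,\ g_1u',\ g_2Eu'',\ g_3(Eu'')')$ satisfies \eqref{eq} with $n=4$. The matrix $F$ has ones above the diagonal, the entries $\frac{d}{dt}\log g_s$ on the diagonal, and zeros elsewhere. So it has zero trace and satisfies \eqref{sym}. The length $T$ of the $t$-interval is determined by the asymptotics $\lambda_l\sim(\pi l/T)^4$, and we may rescale it to $1$.

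The two given spectra are $\Sp_{12}$ and $\Sp_{13}$, and $F=\tilde F$ near $t=0$. By Theorem~\ref{thm:1}, $F\sim\tilde F$ on $[0,1]$. Hence the two equations have the same solutions $y$ for the same initial vectors. For $\lambda=0$, the solutions $u=1$ and $u=x$ show that the functions $g_0(t)$ and $x(t)$ are the same for the two beams. They determine $L$, $v=(dx/dt)^{-1}$, $E=g_0^2v^{-3}$, and $m=Ev^4$.
\end{proof}

\end{document}
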